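\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\be}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
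\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[The Ehrenpreis--Malgrange theorem on Lie groups]{The Ehrenpreis--Malgrange theorem on Lie groups and exactness of BGG complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the entire functions on a simply connected solvable complex Lie group form an injective cogenerator over the enveloping algebra. Hence a complex of invariant differential operators on any generalized flag manifold, in any infinitesimal character, is exact over the big cell if and only if the corresponding complex of generalized Verma modules is exact. For smooth functions on a two-step nilpotent group, we show that the injective dimension equals half the maximal dimension of a coadjoint orbit.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Bernstein, Gelfand and Gelfand \cite{BGG}, and Lepowsky \cite{Lep}, resolved finite-dimensional modules over a semisimple Lie algebra by generalized Verma modules. Dually, one gets complexes of invariant differential operators on the flag manifolds $G/P$. These are homotopy equivalent to twisted de Rham complexes \cite{CSS}, so their exactness comes down to the Poincar\'e lemma.

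In singular infinitesimal character no such comparison is available. Singular BGG complexes were constructed by Pand\v{z}i\'c and Sou\v{c}ek on Grassmannians \cite{PS}, by Mr{\dj}en on Lagrangian Grassmannians \cite{Mr}, and by Husad\v{z}i\'c and Mr{\dj}en on isotropic $2$-Grassmannians \cite{HM}. Exactness over the big cell was proved separately in each case, from a vanishing theorem on a suitable twistor space. Sala\v{c} proved exactness of the $k$-Dirac complexes on formal power series \cite{Sal}. On the algebraic side, many resolutions in singular blocks are known \cite{EH,BH,MM}. What is missing is a general principle that turns algebraic exactness into global solvability of the differential equations.

If the nilpotent radical is abelian, the operators have constant coefficients on the big cell. The principle is then the theorem of Ehrenpreis and Malgrange: a system with constant coefficients is solvable whenever its formal compatibility conditions hold. In general the big cell is a non-abelian nilpotent group, and the operators are left-invariant. For smooth functions, the principle fails already on the Heisenberg group, by Lewy's example \cite{Lew}.

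We show that in the holomorphic setting non-commutativity is no obstruction. \emph{On a simply connected solvable complex Lie group, every formally compatible left-invariant system with entire right-hand side has an entire solution}, which can be chosen to depend linearly and continuously on the data (Theorem~\ref{thm:main}). For any connected linear complex Lie group, the obstructions stop exactly at the top degree of the cohomology of the group (Theorem~\ref{thm:linear}). This settles the passage from algebraic exactness to exactness over the big cell for all $G/P$ and all infinitesimal characters (Theorem~\ref{thm:flag}). It also describes the range of the Penrose transform over the big cell for every double fibration (Proposition~\ref{prop:penrose}).

In the smooth setting we determine how far Lewy's phenomenon extends on two-step nilpotent groups. If $2d$ is the maximal dimension of a coadjoint orbit, then \emph{every left-invariant resolution is exact in degrees above $d$ on convex sets, and this bound is sharp} (Theorem~\ref{thm:smooth}). The case $d=0$ is the classical theorem, which is used in the proof. For smooth functions on groups of higher step we only offer a conjecture.

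Our holomorphic argument is a global form of the majorant method of Riquier \cite{Riq}. For constant coefficients, Cauchy problems attached to Gr\"obner bases were studied by Oberst and Pauer \cite{OP}, and continuous linear division of entire functions by Djakov and Mitiagin \cite{DM}. Global Cauchy problems with variable coefficients were studied by Persson \cite{Per}. The new point here is that the reverse lexicographic order matches the triangular form of the invariant vector fields, so that the majorants close up on arbitrarily large domains. \emph{Local} analytic exactness, left open in \cite{Mr}, comes out as well, but it also follows from Goldschmidt's theorem \cite{Gol} and we do not claim it as new. The smooth solvability results on groups known to us concern special operators or complexes, such as bi-invariant operators \cite{Duf} and the tangential Cauchy--Riemann complex \cite{AFN}.

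\subsection{Left-invariant complexes}
Let $G$ be a complex Lie group with Lie algebra $\fg$. The noetherian algebra $U=U(\fg)$ acts on the space $\cO(G)$ of holomorphic functions by left-invariant differential operators. A complex of matrices of such operators has the form $\Hom_U(K_\bullet,\cO(G))$, where $K_\bullet$ is a complex of finitely generated free $U$-modules. For a finitely generated module $M$, a choice of generators embeds $\Hom_U(M,\cO(G))$ as a closed subspace of some $\cO(G)^k$. We give it the induced topology.

Let $\widehat\cO$ be the space of formal power series at the identity $e$. The pairing $(D,u)\mapsto (Du)(e)$ identifies $\widehat\cO$ with $U^*$, and so $\Hom_U(K,\widehat\cO)=K^*$. Thus the complex is \be{formally exact} in degree $k$, i.e., exact on $\widehat\cO$, if and only if $H_k(K_\bullet)=0$.

A module $F$ is an \be{injective cogenerator} if $\Hom_U(-,F)$ is exact and annihilates no non-zero module. In that case
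\begin{equation}\label{eq:hom}
H^k\big(\Hom_U(K_\bullet,F)\big)\cong \Hom_U\big(H_k(K_\bullet),F\big),
\end{equation}
and this vanishes if and only if $H_k(K_\bullet)=0$. By Baer's criterion, $F$ has \be{injective dimension} at most $d$ if and only if $\Ext^i_U(M,F)=0$ for all $i>d$ and all finitely generated $M$.

\subsection{Classical results}
The following three theorems are needed only in the smooth setting.

\begin{theorem}[Ehrenpreis--Malgrange--Palamodov, {\cite[7.6]{Hor}}]\label{thm:EM}
If $\Omega\subseteq\R^n$ is open and convex, then $C^\infty(\Omega)$ is an injective module over $\C[\partial_1,\ldots,\partial_n]$.
\end{theorem}

\begin{theorem}[Roos, \cite{Roo}]\label{thm:roos}
The $r$-th Weyl algebra over a field of characteristic zero has global dimension $r$.
\end{theorem}

\begin{theorem}[Lewy, Andreotti--Fredricks--Nacinovich, \cite{Lew,AFN}]\label{thm:AFN}
On a strictly pseudoconvex real hypersurface in $\C^{d+1}$, $d\geq1$, the smooth Poincar\'e lemma for $\bar\partial_b$ fails in degree $(0,d)$ at every point.
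\end{theorem}

\section{Structure of left-invariant operators}

In this section $G$ is a simply connected solvable complex Lie group of dimension $n$.

\subsection{Triangular coordinates}
By Lie's theorem, $\fg$ has a basis $X_1,\ldots,X_n$ such that each $\fg_j=\operatorname{span}(X_j,\ldots,X_n)$ is an ideal. The map
\[ x\mapsto g(x)=\exp(x_nX_n)\cdots\exp(x_2X_2)\exp(x_1X_1) \]
is a biholomorphism $\C^n\to G$ \cite[3.18]{Var}. We use it to identify the two spaces, and write $\partial_j=\partial/\partial x_j$.

\begin{lemma}\label{lem:fields}
As left-invariant vector fields, $X_j=\sum_{k\geq j}b_{jk}\,\partial_k$. Here $b_{jk}$ is an entire function of $x_1,\ldots,x_{k-1}$ only, $b_{jj}$ has no zeros, and $b_{jk}(0)=\delta_{jk}$.
\end{lemma}

\begin{proof}
We have
\[ g^{-1}\partial_jg=\Ad\big(\exp(x_{j-1}X_{j-1})\cdots\exp(x_1X_1)\big)^{-1}X_j. \]
The adjoint action preserves $\fg_j$ and $\fg_{j+1}$. Hence $\partial_j=\sum_{k\geq j}a_{jk}X_k$, where $a_{jk}$ depends only on $x_1,\ldots,x_{j-1}$, the function $a_{jj}$ has no zeros, and $a_{jk}(0)=\delta_{jk}$. Now use descending induction on $j$ in the formula $X_j=a_{jj}^{-1}(\partial_j-\sum_{k>j}a_{jk}X_k)$.
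\end{proof}

\subsection{Leading exponents}
For $\alpha,\beta\in\N^n$, write $\beta\prec\alpha$ if $|\beta|<|\alpha|$, or if $|\beta|=|\alpha|$ and $\beta_l>\alpha_l$ at the \emph{last} index $l$ where they differ. This is the graded reverse lexicographic order. It is a well-order compatible with addition.

The \be{leading exponent} of $0\neq P=\sum p_\gamma X_1^{\gamma_1}\cdots X_n^{\gamma_n}\in U$ is the largest $\alpha$ with $p_\alpha\neq0$. We call $P$ \be{monic} if $p_\alpha=1$. Leading exponents add under multiplication, because $\operatorname{gr}U$ is a polynomial ring.

\begin{proposition}\label{prop:shape}
A monic $P\in U$ with leading exponent $\alpha$ has the form
\begin{equation}\label{eq:shape}
P=w\cdot\Big(\partial^\alpha+\sum_{\beta\prec\alpha}c_\beta\,\partial^\beta\Big),
\end{equation}
where $w$ and the $c_\beta$ are entire and $w$ has no zeros. If $|\beta|=|\alpha|$ and $l$ is the last index with $\beta_l\neq\alpha_l$, then $c_\beta$ depends only on $x_1,\ldots,x_{l-1}$.
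\end{proposition}

\begin{proof}
Only the principal symbol needs attention. It equals $\sum p_\gamma\sigma^\gamma$, where $\sigma_j=\sum_{k\geq j}b_{jk}\xi_k$, and the sum runs over $\gamma\preceq\alpha$ with $|\gamma|=|\alpha|$. Replacing a factor $\xi_j$ of a monomial by $\xi_k$ with $k>j$ lowers it in our order. So $\sigma^\gamma$ contains only monomials $\xi^\beta$ with $\beta\preceq\gamma$. This gives \eqref{eq:shape} with $w=\prod_jb_{jj}^{\alpha_j}$.

Let $\beta$ and $l$ be as in the statement, and suppose that $\xi^\beta$ occurs in $\sigma^\gamma$. Since $\beta\preceq\gamma\preceq\alpha$, all three multi-indices agree in the places after $l$. To produce $\xi^\beta$, one picks a term $b_{jk}\xi_k$ with $k\geq j$ from each factor $\sigma_j$ of $\sigma^\gamma$.

If $l<n$, the factors $\sigma_n$ already supply all of $\xi_n^{\beta_n}$, so no other factor contributes $\xi_n$. Continuing downwards, we see that for $j>l$ each factor $\sigma_j$ contributes $b_{jj}\xi_j$. All remaining factors contribute terms with $k\leq l$. By Lemma~\ref{lem:fields}, the coefficient of $\xi^\beta$ is therefore $\prod_{j>l}b_{jj}^{\alpha_j}$ times a function of $x_1,\ldots,x_{l-1}$. The same is true of $w$, and we divide.
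\end{proof}

\subsection{Admissible radii}
For $R\in(0,\infty)^n$ and a power series $c=\sum_\eta c^{(\eta)}x^\eta$, put $[c]_R=\sum_\eta|c^{(\eta)}|R^\eta$. Fix monic elements $P_1,\ldots,P_k\in U$, and denote their data in \eqref{eq:shape} by $\alpha^i$, $w_i$, $c_{i\beta}$. Define
\[
\kappa_0(R)=\max_i\sum_{|\beta|=|\alpha^i|}[c_{i\beta}]_R\,R^{\alpha^i-\beta},\qquad
\kappa_1(R)=\max_i\sum_{|\beta|<|\alpha^i|}[c_{i\beta}]_R\,R^{\alpha^i-\beta},
\]
where all sums are over $\beta\prec\alpha^i$. We call $R$ \be{admissible} if $\kappa_0(R)\leq\frac12$. No condition is imposed on $\kappa_1(R)$.

\begin{lemma}\label{lem:radii}
There are admissible $R$ with $\min_jR_j$ arbitrarily large. If $R$ is admissible, so is $\varepsilon R$ for $0<\varepsilon\leq1$.
\end{lemma}

\begin{proof}
Group the terms in $\kappa_0$ by the last index $l$ at which $\beta$ and $\alpha^i$ differ. By Proposition~\ref{prop:shape}, each term in the $l$-th group is a function of $R_1,\ldots,R_{l-1}$ times a negative power of $R_l$. Choose $R_1,R_2,\ldots,R_n$ in this order, each as large as we please, so that the $l$-th group sums to at most $1/(2n)$ for every $i$. The second claim holds because $R^{\alpha^i-\beta}$ is homogeneous of degree $0$ and $[c]_{\varepsilon R}\leq[c]_R$.
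\end{proof}

\begin{example}
On the Heisenberg group, $X_1=\partial_1$, $X_2=\partial_2+x_1\partial_3$ and $X_3=\partial_3$. The operator
\[ X_1^2+X_2^2=\partial_1^2+\partial_2^2+2x_1\partial_2\partial_3+x_1^2\partial_3^2 \]
has leading exponent $(2,0,0)$, and
\[ \kappa_0(R)=\frac{R_1^2}{R_2^2}+\frac{2R_1^3}{R_2R_3}+\frac{R_1^4}{R_3^2}. \]
\end{example}

\section{Construction of entire solutions}

We keep the assumptions of the previous section until Subsection~\ref{ss:linear}.

\subsection{Majorants}
For a formal power series $u$, write $u_\gamma=\partial^\gamma u(0)$, and put
\[ s_m(u)=\max_{|\gamma|\leq m}\frac{|u_\gamma|R^\gamma}{|\gamma|!},\qquad \|u\|_R=\sup_ms_m(u). \]
By $\gamma!\leq|\gamma|!$ and the multinomial theorem,
\[ \|u\|_R\leq[u]_R,\qquad |u(x)|\leq\frac{\|u\|_R}{1-\sum_j|x_j|/R_j}\quad\text{if }\sum_j|x_j|/R_j<1. \]
Hence, along any family of $R$ with $\min_jR_j\to\infty$, finiteness of the norms $\|u\|_R$ characterizes entire functions. These norms also define the topology of $\cO(G)$.

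\begin{lemma}\label{lem:product}
For an entire function $c$, multi-indices $\beta,\delta$, and $m=|\beta|+|\delta|$,
\[ |(c\,\partial^\beta u)_\delta|\leq[c]_R\;m!\,R^{-\beta-\delta}\,s_m(u). \]
\end{lemma}

\begin{proof}
The Leibniz rule gives
\[ (c\,\partial^\beta u)_\delta=\sum_{\eta\leq\delta}c^{(\eta)}\frac{\delta!}{(\delta-\eta)!}\,u_{\beta+\delta-\eta}, \]
where $\eta\leq\delta$ is meant componentwise. Now use
\[ \frac{\delta!}{(\delta-\eta)!}\leq\frac{m!}{(m-|\eta|)!},\qquad |u_{\beta+\delta-\eta}|\leq(m-|\eta|)!\,R^{\eta-\beta-\delta}s_m(u).\qedhere \]
\end{proof}

\subsection{The global Cauchy problem}
Let $I\subseteq U$ be a left ideal. The set $E$ of leading exponents of its non-zero elements satisfies $E+\N^n\subseteq E$. By Dickson's lemma, there are monic $P_1,\ldots,P_k\in I$ with $E=\bigcup_i(\alpha^i+\N^n)$. Repeated cancellation of leading terms shows that they generate $I$. Put $\Delta=\N^n\setminus E$.

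A homomorphism $\varphi\in\Hom_U(I,\cO(G))$ is the same thing as a right-hand side for the system $P_iu=\varphi(P_i)$ that satisfies all compatibility conditions.

\begin{theorem}\label{thm:cauchy}
For every $\varphi\in\Hom_U(I,\cO(G))$ and $h\in\cO(G)$, there is a unique $u\in\cO(G)$ such that
\begin{equation}\label{eq:cauchy}
Pu=\varphi(P)\quad\text{for all }P\in I,\qquad u_\gamma=h_\gamma\quad\text{for all }\gamma\in\Delta.
\end{equation}
It depends linearly and continuously on $(\varphi,h)$. Existence and uniqueness also hold for holomorphic germs at $e$.
\end{theorem}

\begin{proof}
We first solve the problem formally. Let $D_\gamma\in U$ be the element with $(D_\gamma u)(0)=u_\gamma$ for all $u$. Since $b_{jk}(0)=\delta_{jk}$, it is monic with leading exponent $\gamma$. Cancelling leading terms, we get
\[ U=I\oplus\operatorname{span}\{D_\gamma:\gamma\in\Delta\}. \]
So there is a unique $u\in\widehat\cO=U^*$ with $(Pu)(0)=\varphi(P)(0)$ for $P\in I$, and $u_\gamma=h_\gamma$ for $\gamma\in\Delta$. For all $D\in U$ and $P\in I$,
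\[ (DPu)(0)=\varphi(DP)(0)=(D\varphi(P))(0). \]
Hence $u$ is the unique formal solution of \eqref{eq:cauchy}.

Fix an admissible $R$. Put $f_i=\varphi(P_i)/w_i$, write $s_m=s_m(u)$ and $\kappa_1=\kappa_1(R)$, and set
\[ C=\max\Big(\|h\|_R,\ \max_iR^{\alpha^i}\|f_i\|_R\Big). \]
We claim that
\begin{equation}\label{eq:estimate}
\|u\|_R\leq4e^{4\kappa_1}C.
\end{equation}
Let $|\gamma|=m$. If $\gamma\in\Delta$, then $|u_\gamma|R^\gamma/m!\leq C$. Otherwise $\gamma=\alpha^i+\delta$ for some $i$ and $\delta$. Apply $\partial^\delta$ at the origin to $w_i^{-1}P_iu=f_i$:
\[ u_\gamma=(f_i)_\delta-\sum_{\beta\prec\alpha^i}(c_{i\beta}\,\partial^\beta u)_\delta. \]
For $m=0$ the sum is empty, so $s_0\leq C$. For $m\geq1$, the terms with $|\beta|<|\alpha^i|$ have $|\beta|+|\delta|\leq m-1$. So Lemma~\ref{lem:product} gives
\[ \frac{|u_\gamma|R^\gamma}{m!}\leq C+\frac12s_m+\frac{\kappa_1}{m}s_{m-1}. \]
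Each $s_m$ is finite. Therefore either $s_m=s_{m-1}$, or
\[ s_m\leq2C+\frac{2\kappa_1}{m}s_{m-1}. \]
Put $K_m=\prod_{j=1}^m\max(1,4\kappa_1/j)$. By induction, $s_m\leq4CK_m$. Since $K_m\leq\max_j(4\kappa_1)^j/j!\leq e^{4\kappa_1}$, this proves \eqref{eq:estimate}.

By Lemma~\ref{lem:radii}, the estimate holds for arbitrarily large $R$. So $u$ is entire and depends continuously on the data. For germs, apply \eqref{eq:estimate} to $\varepsilon R$, with $\varepsilon$ so small that $C$ is finite.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a simply connected solvable complex Lie group.
\begin{enumerate}
\item[(a)] $\cO(G)$ is an injective cogenerator over $U(\fg)$. So is the space of holomorphic germs at $e$.
\item[(b)] For finitely generated modules $M'\subseteq M$, the restriction map
\[ \Hom_U(M,\cO(G))\to\Hom_U(M',\cO(G)) \]
has a continuous linear right inverse.
\item[(c)] A left-invariant complex is exact on $\cO(G)$ in a given degree if and only if it is formally exact there. In that case the incoming operator has a continuous linear right inverse on its image.
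\end{enumerate}
\end{theorem}

\begin{proof}
For (b), we add one generator at a time, so assume $M=M'+Um$. Let $I=\{P\in U:Pm\in M'\}$. Given $\psi\colon M'\to\cO(G)$, solve \eqref{eq:cauchy} with $\varphi(P)=\psi(Pm)$ and $h=0$. Then $m'+Dm\mapsto\psi(m')+Du$ is a well-defined extension of $\psi$. It is linear and continuous in $\psi$.

Injectivity follows by Baer's criterion. A non-zero module contains some $U/I$ with $I\neq U$, and then $0\in\Delta$. Taking $\varphi=0$ and $h=1$ gives a non-zero map $U/I\to\cO(G)$, which extends to the whole module. The same arguments work for germs. This proves (a).

The first claim of (c) is \eqref{eq:hom}. If $H_k(K_\bullet)=0$, a closed element of $\Hom_U(K_k,\cO(G))$ factors through the image of $K_k$ in $K_{k-1}$, and we extend it by (b).
\end{proof}

In particular there is a Nullstellensatz: an operator that annihilates all entire solutions of a left-invariant system is a $U$-linear combination of its equations. Also, every finitely generated $\fg$-module embeds in a product of copies of $\cO(G)$.

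\subsection{Groups that are not contractible}\label{ss:linear}
Now let $G=H\ltimes B$, where $H$ is a connected reductive complex group and $B$ is simply connected and solvable. Every simply connected complex Lie group has this form, by the Levi decomposition. So does every connected linear one \cite[XVIII.4]{Hoc}.

\begin{theorem}\label{thm:linear}
The injective dimension of $\cO(G)$ over $U(\fg)$ equals $\dim_\C H$. In particular, all formally exact left-invariant complexes on $G$ are exact if and only if $G$ is contractible.
\end{theorem}

\begin{proof}
Identify $G$ with $H\times B$ by multiplication. The fields from $\fb$ act only on the second factor. So $\cO(G)$, as a $U(\fb)$-module, is the space of holomorphic maps $H\to\cO(B)$. The extension operators of Theorem~\ref{thm:main}(b) are continuous and linear, so they preserve holomorphic dependence on a parameter. Hence $\cO(G)$ is injective over $U(\fb)$. The Hochschild--Serre spectral sequence now gives
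\[ \Ext^i_{U(\fg)}(M,\cO(G))\cong H^i\big(\fg/\fb,\Hom_{U(\fb)}(M,\cO(G))\big), \]
which vanishes for $i>\dim_\C H$.

For the trivial module, $\Ext^i_{U(\fg)}(\C,\cO(G))$ is the holomorphic de Rham cohomology of the Stein manifold $G$, so it equals $H^i(G,\C)$. This is non-zero for $i=\dim_\C H$, because $G$ retracts onto a compact real form of $H$.
\end{proof}

\section{Exactness of invariant complexes}

\subsection{Flag manifolds}
Let $G$ be a semisimple complex Lie group and $P$ any parabolic subgroup, with Levi factor $L$. Let $N$ be the unipotent radical of the opposite parabolic, $\fn$ its Lie algebra, and $X=NP/P\cong N$ the \be{big cell}. A finite-dimensional holomorphic $P$-module $V$, not necessarily irreducible, defines a homogeneous bundle $\cV$ and an induced module
\[ M(V)=U(\fg)\otimes_{U(\fp)}V^*\cong U(\fn)\otimes V^*. \]
For irreducible $V$ this is a generalized Verma module. Invariant differential operators $\cV\to\cV'$ correspond to $(\fg,P)$-homomorphisms $M(V')\to M(V)$ \cite[Ch.~11]{BE}. The identification
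\begin{equation}\label{eq:sections}
\Gamma(X,\cV)=\cO(N)\otimes V=\Hom_{U(\fn)}(M(V),\cO(N))
\end{equation}
is compatible with this correspondence.

\begin{theorem}\label{thm:flag}
Let $\cV^\bullet$ be a complex of homogeneous bundles and invariant differential operators on $G/P$, and let $M_\bullet$ be the corresponding complex of induced modules. Then
\[ H^k\big(\Gamma(X,\cV^\bullet)\big)\cong\Hom_{U(\fn)}\big(H_k(M_\bullet),\cO(N)\big), \]
and the following are equivalent:
\begin{enumerate}
\item[(a)] $H_k(M_\bullet)=0$;
\item[(b)] $\cV^\bullet$ is exact in degree $k$ over the big cell;
\item[(c)] $\cV^\bullet$ is exact in degree $k$ as a complex of sheaves.
\end{enumerate}
When they hold, there is a continuous linear solution operator over the big cell.
\end{theorem}

\begin{proof}
The group $N$ is simply connected and nilpotent. Apply Theorem~\ref{thm:main} and \eqref{eq:hom} to \eqref{eq:sections}. For (c), use germs at the base point and the transitivity of $G$.
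\end{proof}

Thus every resolution by generalized Verma modules, including those of \cite{EH,BH,MM}, gives a complex that is exact in positive degrees over the big cell. Which singular orbits carry such a resolution remains a separate, purely algebraic question. Even when there is none, we have the following.

\begin{corollary}
For every invariant operator $D\colon\cV\to\cV'$ on $G/P$ there is an invariant operator $D'\colon\cV'\to\cV''$ such that $Du=f$ is solvable over the big cell if and only if $D'f=0$.
\end{corollary}

\begin{proof}
The kernel of $M(V')\to M(V)$ is finitely generated, and $P$ acts on it locally finitely. So it is generated by a finite-dimensional $P$-submodule $(V'')^*$. Then $M(V'')\to M(V')\to M(V)$ is exact, and Theorem~\ref{thm:flag} applies.
\end{proof}

\subsection{The Penrose transform}
Let $P$ and $R$ be standard parabolic subgroups, and $Q=P\cap R$. Consider the projections $\tau\colon G/Q\to G/P$ and $\eta\colon G/Q\to G/R$. Put $Y=\tau^{-1}(X)$, and let $Z=\eta(Y)$ be the \be{twistor space}. The Penrose transform \cite{BE} approximates the cohomology of $Z$ by a spectral sequence. We show that in each degree the result is the full solution space of a left-invariant system.

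\begin{proposition}\label{prop:penrose}
For every homogeneous bundle $\cV$ on $G/R$ there is a finite complex $K_\bullet$ of finitely generated free $U(\fn)$-modules, built from the cohomology of the fiber of $\tau$, such that for all $q$
\[ H^q(Z,\cV)\cong\Hom_{U(\fn)}\big(H_q(K_\bullet),\cO(N)\big) \]
as representations of $N$. In particular, $H^q(Z,\cV)=0$ if and only if $H_q(K_\bullet)=0$.
\end{proposition}

\begin{proof}
Let $\Phi=P/Q$. Then $Y\cong N\times\Phi$ and $\eta(n,y)=n\eta(y)$. The map $\eta$ is injective on $\Phi$. A suitable one-parameter subgroup of the center of $L$ contracts $N$ and fixes $\eta(\Phi)$ pointwise. So $n\eta(y)=n'\eta(y')$ forces $y=y'$. Hence the fibers of $Y\to Z$ are cosets of the stabilizers of the points $\eta(y)$ in $N$, and are contractible. By Buchdahl's theorem \cite{Buc}, $H^q(Z,\cV)$ is the hypercohomology on $Y$ of the relative de Rham complex of $\eta$, with coefficients in $\cV$.

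By $N$-equivariance, the terms of this complex are pulled back from bundles $W^p$ on $\Phi$. Its differential is the Chevalley--Eilenberg differential of the stabilizer algebras $\fs_y\subseteq\fn$. So it has the form $d=\sum_jX_j\otimes A_j+1\otimes A_0$, with $X_j\in\fn$ and bundle maps $A_j$ on $\Phi$. Since $N$ is Stein, the hypercohomology is computed by the double complex
\[ \cO(N)\,\widehat\otimes\,\Omega^{0,\bullet}(\Phi,W^\bullet). \]

Hodge theory on the compact manifold $\Phi$ retracts its $\bar\partial$-complexes onto their finite-dimensional cohomology. Denote the inclusion, projection and homotopy by $\iota$, $\pi$ and $h$. By the homological perturbation lemma, the total complex is equivariantly homotopy equivalent to $\cO(N)\otimes H^\bullet(\Phi,W^\bullet)$, with differential $\sum_{k\geq0}\pm\pi d(hd)^k\iota$. The sum is finite because $d$ raises $p$. So this differential is a matrix over $U(\fn)$, which defines $K_\bullet$. Now apply Theorem~\ref{thm:main} and \eqref{eq:hom}.
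\end{proof}

\subsection{Smooth functions}
Let $N$ now be a simply connected \emph{real} nilpotent Lie group of step at most two. We identify it with $\fn$ by the exponential map, and put $U=U(\fn_\C)$.

\begin{theorem}\label{thm:smooth}
Let $2d$ be the maximal dimension of a coadjoint orbit of $N$, and let $\Omega\subseteq N$ be non-empty, open and convex. Then $C^\infty(\Omega)$ has injective dimension exactly $d$ over $U$.
\end{theorem}

\begin{proof}
Write $\fn=\fv\oplus\fz$, where $\fz$ is the center, and put $F=C^\infty(\Omega)$. Let $S=S(\fn_\C)$ be the ring of operators with constant coefficients. The left-invariant field of $X\in\fn$ is $\partial_X+\frac12\partial_{[x,X]}$. So $C=S(\fz_\C)$ is a common subalgebra of $U$ and $S$, and both are free over it. By Theorem~\ref{thm:EM}, $F$ is injective over $S$, and hence over $C$.

For an ideal $\fp\subseteq C$, put
\[ A=U/\fp U,\qquad S_1=S/\fp S,\qquad F_1=\{u\in F:\fp u=0\}. \]
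Then $F_1$ is injective over $S_1$. Also, $\Ext^q_U(A,F)=\Ext^q_C(C/\fp,F)=0$ for $q>0$. Consequently,
\begin{equation}\label{eq:reduction}
\Ext^i_U(M,F)\cong\Ext^i_A(M,F_1)\qquad\text{for every $A$-module }M.
\end{equation}

\emph{Step 1: a maximal counterexample.} Suppose that the injective dimension exceeds $d$. Choose a two-sided ideal $J\subseteq U$ maximal with the following property: $\mathcal E=\Ext^i_U(M,F)\neq0$ for some $i>d$ and some finitely generated $U/J$-module $M$.

Let $c\neq0$ be central in $U/J$. The kernel and cokernel of $c$ on $M$ are annihilated by an ideal larger than $J$, so their $\Ext$ groups vanish in degrees above $d$. The long exact sequences for $M\twoheadrightarrow cM\hookrightarrow M$ show that $c$ acts surjectively on $\mathcal E$. In particular, the center of $U/J$ is a domain. We will reach a contradiction by finding such a $c$ with $c\,\mathcal E=0$.

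\emph{Step 2: central elements have constant coefficients.} Take the prime ideal $\fp=J\cap C$, and let $\mathbb K$ be the fraction field of $C/\fp$. The bracket gives an alternating form on $\fv\otimes\mathbb K$, of some rank $2r$. We have $r\leq d$, since all minors of the bracket of size greater than $2d$ vanish on $\fz^*$, and hence in $C$.

Choose a basis $Y_1,\ldots,Y_s$ of the radical of this form. After clearing denominators, $Y_k=\sum_ay_{ka}X_a$, where $y_{ka}\in C/\fp$ and the $X_a$ form a basis of $\fv$. Then $\sum_ay_{ka}[X,X_a]=0$ in $C/\fp$ for all $X\in\fn$. Thus $Y_k$ is central in $A$. It also follows that $Y_k$ acts on $F_1$ as the element $\sum_ay_{ka}\partial_{X_a}$ of $S_1$.

So the polynomial ring $B=(C/\fp)[Y_1,\ldots,Y_s]$ maps both to the center of $A$ and to $S_1$, and its two actions on $F_1$ agree. Let $\fq$ be the kernel of $B\to U/J$. It is prime and meets $C/\fp$ trivially. Complete the $Y_k$ to a basis of $\fv\otimes\mathbb K$ by a symplectic basis. This shows that, after localization at $\fq$, the ring $A$ becomes the $r$-th Weyl algebra over $B_\fq$, and $S_1$ becomes a polynomial ring over $B_\fq$.

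\emph{Step 3: a central annihilator.} Call a $B$-module \be{negligible} if it is annihilated by a single element of $B\setminus\fq$. This property passes to subquotients and extensions.

For $q>0$, the modules $\Tor^B_q(A,B/\fq)$ and $\Tor^B_q(S_1,B/\fq)$ are finitely generated over $A$ and $S_1$, respectively. They vanish after localization at $\fq$, by Step 2. So they are negligible. By injectivity of $F_1$ over $S_1$,
\[ \Ext^q_B(B/\fq,F_1)\cong\Hom_{S_1}\big(\Tor_q^B(S_1,B/\fq),F_1\big) \]
is negligible for $q>0$ as well. Put $A'=A/\fq A$. The spectral sequence
\[ \Ext^p_A\big(\Tor^B_q(A,B/\fq),F_1\big)\Longrightarrow\Ext_B^{p+q}(B/\fq,F_1) \]
now shows that $\Ext_A^p(A',F_1)$ is negligible for $p>0$.

The localization of $A'$ at $\fq$ is the $r$-th Weyl algebra over a field. By Theorem~\ref{thm:roos}, a finitely generated $r$-th syzygy of $M$ over $A'$ becomes projective after localization. So multiplication on this syzygy by some $t\in B\setminus\fq$ factors through a free $A'$-module. Hence $t$ annihilates $\Ext^p_{A'}(M,-)$ for all $p>r$. In the spectral sequence
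\[ \Ext^p_{A'}\big(M,\Ext^q_A(A',F_1)\big)\Longrightarrow\Ext^{p+q}_A(M,F_1), \]
every term of total degree $i>r$ is therefore negligible. By \eqref{eq:reduction}, $\mathcal E$ is annihilated by an element of $B\setminus\fq$. Its image in $U/J$ is central and non-zero, contradicting Step 1.

\emph{Step 4: sharpness.} Assume $d\geq1$, and choose $\lambda\in\fz^*$ such that $\lambda([\cdot,\cdot])$ has rank $2d$. Apply \eqref{eq:reduction} to the ideal generated by $\ker\lambda$. Since $\Omega$ is convex, $F_1$ is the space of smooth functions on the image of $\Omega$ in $\fn/\ker\lambda$. This quotient is the direct sum of an abelian algebra and the Heisenberg algebra of dimension $2d+1$. A second application of \eqref{eq:reduction} removes the abelian summand.

So we may assume that $N$ is the Heisenberg group, with its standard commuting Cauchy--Riemann fields $\bar L_1,\ldots,\bar L_d$. The Koszul resolution of $M=U/\sum_jU\bar L_j$ gives $\Ext^d_U(M,F)=F/\sum_j\bar L_jF$. This is non-zero by Theorem~\ref{thm:AFN}.
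\end{proof}

On a real flag manifold with a $|2|$-grading, it follows that every resolution by generalized Verma modules gives a complex that is locally exact on smooth sections in all degrees above $d$.

\subsection{Conjectures}
Step 2 above relies on the fact that the central elements act with constant coefficients. We have no such description in higher step, and we have not proved the following.

\begin{conjecture}
For every simply connected real nilpotent Lie group $N$, the injective dimension of $C^\infty(N)$ over $U(\fn_\C)$ equals half the maximal dimension of a coadjoint orbit.
\end{conjecture}

\end{document}
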